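\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The scaling limit of the NPS algorithm]{Non-colliding walks and the scaling limit of the Novelli--Pak--Stoyanovskii algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe a typical run of the Novelli--Pak--Stoyanovskii sorting algorithm. For every shape and every threshold, the entries below the threshold evolve exactly as non-colliding Bernoulli walks. For an arbitrary limit shape, the route of a typical entry converges to an explicit curve, determined by its starting point and its value. The number of exchanges has sub-Gaussian tails. Its variance is of order $n^2$ for balanced shapes of size $n$, and it is asymptotically normal for imbalanced shapes.
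\end{abstract}

\maketitle

The algorithm of Novelli, Pak and Stoyanovskii \cite{NPS} (NPS algorithm) sorts a filling of a Young diagram by exchanging neighbouring entries. It turns a uniformly random filling into a uniformly random standard Young tableau, and it underlies a well-known bijective proof of the hook-length formula.

Its analysis goes back to questions of Krattenthaler and M\"uller. Neumann and Sulzgruber \cite{NS,Sul} found exact identities for the average number of exchanges $C(\lambda)$. Schneider and Sulzgruber \cite{SS} studied partitions $\lambda$ of $n$ that approach a limit shape. They determined the worst case, showed that $C(\lambda)$ has order $n^{3/2}$ under a balanced scaling, and found its leading term under an imbalanced one. These results concern averages and extremes. Here we ask what happens in a single random run.

\begin{question}
How does the region occupied by the entries below a given value change while the algorithm runs?
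\end{question}

\begin{question}
Which route does an individual entry take through a large diagram?
\end{question}

\begin{question}
How much does the number of exchanges deviate from $C(\lambda)$?
\end{question}

We answer the first question exactly, for every partition. We answer the second for every balanced limit shape, with no regularity assumption. For the third we find the order of the deviation in the balanced case and the limit law in the imbalanced case. We do not obtain the limit law in the balanced case.

The closest earlier results treat one operation on a random tableau. Romik and \'Sniady found the limits of jeu de taquin paths and bumping routes under the Plancherel measure \cite{RS1,RS2}. Ma\'slanka and \'Sniady \cite{MS} did so for sliding and evacuation paths in tableaux of a fixed shape, principally a square. From this work we take the idea of locating a path by its quantile on a level curve. The NPS algorithm performs $n$ interacting slides, each in a tableau altered by its predecessors, and its limit curves are different. The limit surface of the output is known \cite{Bia98,PR,BBFM}, and we use it. For the number of steps of the Robinson--Schensted algorithm a central limit theorem appears in \cite{CLT}.

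The paper is organised as follows.

In Section~\ref{s:alg} we raise a threshold through the values of the filling and show that the algorithm responds by a simple rule.

In Section~\ref{s:walks} this rule gives Theorem~\ref{t:walks}: the shapes formed by the entries below the threshold are non-colliding Bernoulli walks. The uniformity of the output is a special case, and so receives a short proof.

Section~\ref{s:curves} defines the limit curves and states our main result, Theorem~\ref{t:main}. An entry first slides to the South-East and is then pushed back to the North-West by later slides. These two phases are treated in Sections~\ref{s:slides} and~\ref{s:drift}.

Section~\ref{s:cost} contains Theorem~\ref{t:cost} on the number of exchanges.

\section{The NPS algorithm}\label{s:alg}

In this section we fix notation and prove the combinatorial lemma on which the paper rests.

Let $\lambda$ be a partition of $n$ in English convention, with column lengths $\ell_j=\lambda_j'$. The cell $(i,j)$ lies in row $i$ and column $j$ and has \emph{content} $j-i$. A \emph{filling} is an injective map $X\colon\lambda\to(0,1)$. A \emph{random filling} has independent uniform entries. Only the relative order of the entries matters to the algorithm.

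The algorithm processes the columns from right to left, and each column from bottom to top. When a cell is processed, its entry is repeatedly exchanged with the smaller of its right and lower neighbours, as long as that neighbour is smaller than the entry. This is the \emph{slide} of the entry. Afterwards the entry may be moved up or left by the slides of larger entries. This is its \emph{drift}. After each slide the processed cells carry an increasing filling, and the entries passed by one slide come in increasing order.

Let $T^j$ be the filling of the columns $>j$ just after they have been processed. Thus $T^0$ is the output. Given a threshold $t$, call an entry \emph{small} if it is at most $t$ and \emph{large} otherwise. The motion of the small entries does not depend on the values of the large ones. The \emph{level shape} $\mu^j(t)$ is the partition whose $r$-th part counts the small entries in row $r$ of $T^j$.

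For the entry that starts in a cell $c$, let $E_c(t)$ be its position after the last exchange of its slide with a small entry, or $c$ if there is no such exchange. For a large entry we call $E_c(t)$ its \emph{exit cell}. As $t$ grows, $E_c(t)$ runs through the slide, which ends in $e_c=E_c(X(c))$. If $c$ lies in a column $>j$, let $P_c(j)$ be the position of the entry in $T^j$. Finally, for a partition $\nu$ put
\[
\tp_\nu(r)=\min\{s:\nu_s=\nu_r\}.
\]
This is a weakly increasing function of $r$.

\begin{lem}\label{l:rule}
Fix a column $j$ and a threshold $t$, and write $\mu=\mu^j(t)$ and $\nu=\mu^{j-1}(t)$. Call a row $r\le\ell_j$ \emph{resting} if $\nu_r=\mu_r$.
\begin{enumerate}
\item[(a)] We have $\nu_r-\mu_r\in\{0,1\}$ for all $r$. If $c$ holds the $b$-th large entry of column $j$ of $X$ and $r$ is the $b$-th resting row, both counted from the bottom, then $E_c(t)=(r,j+\mu_r)$.
\item[(b)] Let $x$ be the least large entry in the columns $\ge j$. If $x$ starts in column $j$, let $r$ be the row of its exit cell. Otherwise let $r$ be its row in $T^j$. Then $x$ lies in row $\tp_\nu(r)$ of $T^{j-1}$.
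\end{enumerate}
\end{lem}

For example, take the run in \cite[Figure~2]{SS}, which has integer entries, with $j=1$ and $t=9$. Then $\mu=(3,2)$ and $\nu=(4,2,1,1,1)$, so rows $2$ and $6$ rest. The large entries $12$ and $13$ exit at $(2,3)$ and $(6,1)$. The device of following the entries in the order of their values occurs in \cite{Fis,NS}. The map $\tp_\nu$ is a pushing rule of the kind studied in \cite{BP}.

\begin{proof}
Part (a) is clear for $t=0$. We assume it for $t$, and deduce (b) for $t$ and (a) for the threshold $x$.

Slides of small entries do not move $x$. When an entry of column $j$ that exceeds $x$ reaches its exit cell, it has no small neighbour to the right or below. If $x$ is one of these neighbours at that moment, the two are exchanged, and the exit cell at threshold $x$ is the cell that $x$ vacates. Otherwise the slide does not move $x$, and the exit cell is unchanged. By (a), the slides of large entries occur in decreasing order of their exit rows.

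Once the slides with exit rows $\ge r$ are complete, $x$ is in the cell $(r,j+\nu_r)$. If $x$ starts in column $j$, this is its own exit cell. Otherwise $x$ begins in $(r,j+1+\mu_r)$. If row $r$ does not rest, this is already the claimed cell. If it rests, the slide that exits in row $r$ moves $x$ one step left, and that exit cell moves one step right.

Let $s=\tp_\nu(r)$. In all three cases $\mu_{r-1}\ge\nu_r$ if $r>1$, so the rows $s,\dots,r-1$ rest. In the third case the inequality is strict, so $s=r$. The exit cells in the rows $r-1,\dots,s$ lie in column $j+\nu_r$. Their slides therefore lift $x$ step by step to row $s$, and each of these exit cells moves down by one row. No later exit cell is directly above or directly left of $x$, because $s=1$ or $\nu_{s-1}>\nu_s$. This proves (b).

At threshold $x$ the part $\nu_s$ has grown by one. So has $\mu_r$, unless $x$ starts in column $j$. If $s<r$, then among the rows $s,\dots,r$ exactly $s+1,\dots,r$ now rest. If $s=r$, then row $r$ ceases to rest when $x$ starts in column $j$, and keeps its status otherwise. In each case this agrees with the exit cells just found, whose order has not changed. Hence (a) holds at threshold $x$.
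\end{proof}

\section{Non-colliding walks}\label{s:walks}

In this section we compute the joint law of the level shapes at a fixed threshold. Write $\Delta(\mathbf y)=\prod_{r<s}(y_r-y_s)$.

\begin{thm}\label{t:walks}
Let $X$ be a random filling of any partition $\lambda$, and let $0<t\le1$. Then
\[
\emptyset=\mu^{\lambda_1}(t),\ \mu^{\lambda_1-1}(t),\ \dots,\ \mu^0(t)
\]
is a Markov chain. In the step from $\mu=\mu^j(t)$ to $\nu=\mu^{j-1}(t)$, each of the first $\ell=\ell_j$ rows grows by $0$ or $1$. With $k=|\nu|-|\mu|$ the transition probability is
\begin{equation}\label{e:walk}
t^k(1-t)^{\ell-k}\,
\frac{\Delta(\nu_1-1,\dots,\nu_\ell-\ell)}{\Delta(\mu_1-1,\dots,\mu_\ell-\ell)}.
\end{equation}
Given the chain up to $\mu^j(t)$, the small entries of $T^j$ form a uniformly distributed increasing filling of $\mu^j(t)$ with values in $(0,t]$.
\end{thm}

Formula \eqref{e:walk} is the step distribution of $\ell$ Bernoulli walks conditioned never to collide \cite{KOR}. New walkers are added whenever the columns get longer. For a rectangle, the chain has the same law as the sequence of shapes that the dual RSK correspondence assigns to a Bernoulli matrix \cite{OC}.

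\begin{proof}
Fix $\ell$, and partitions $\mu,\nu$ with at most $\ell$ rows such that $\nu_r-\mu_r\in\{0,1\}$ for all $r$. Fix an increasing filling $S$ of $\nu$ by small values. A \emph{preimage} of $S$ consists of an increasing filling of $\mu$ by small values and a new column of length $\ell$, whose processing yields $S$. The large entries of the column are recorded only as blanks. We claim that the number of preimages is
\begin{equation}\label{e:W}
W(\mu,\nu)=\prod_{r:\,\nu_r>\mu_r}(\nu_r+\ell-r).
\end{equation}

We use induction on $|\nu|$, the empty case being trivial. Let the largest entry $x$ of $S$ lie in row $s$, and delete it to get a filling of shape $\nu^-$. By Lemma~\ref{l:rule}, a preimage of $S$ amounts to a preimage of this smaller filling, together with a row $r$ satisfying $\tp_{\nu^-}(r)=s$ through which $x$ enters. It enters in one of two ways.
\begin{enumerate}
\item[(i)] It replaces a blank. The smaller preimage has shapes $(\mu,\nu^-)$, and $r$ rests for this pair.
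\item[(ii)] It ends row $r$ of $\mu$. The smaller preimage has shapes $(\mu^-,\nu^-)$, where $\mu^-$ is $\mu$ without that cell.
\end{enumerate}
If $\nu_s=\mu_s$, only (ii) with $r=s$ is possible. It contributes $W(\mu^-,\nu^-)=W(\mu,\nu)$.

If $\nu_s=\mu_s+1$, let $b\le\ell$ be maximal with $\mu_b=\mu_s$. In (i) the possible rows are $s,\dots,b$, and each contributes $W(\mu,\nu^-)$. In (ii) we need $\mu_r=\nu^-_r$, and $\mu^-$ must be a partition. This forces $r=b$, with contribution $(\mu_s+\ell-b)W(\mu,\nu^-)$. When $\mu_s=0$, option (ii) is absent, but then $b=\ell$ and this expression vanishes. The total is
\[
\big((b-s+1)+(\mu_s+\ell-b)\big)W(\mu,\nu^-)=(\nu_s+\ell-s)W(\mu,\nu^-)=W(\mu,\nu),
\]
which proves \eqref{e:W}.

Let $f^\mu$ count the standard tableaux of shape $\mu$. The increasing fillings of $\mu$ with values in $(0,t]$ have volume $t^{|\mu|}f^\mu/|\mu|!$. Suppose that, given the past of the chain, the small part of $T^j$ is uniform on this set. Column $j$ is independent of the columns already processed, and processing it permutes coordinates piecewise. By \eqref{e:W} the output has constant density on the increasing fillings of $\nu$, with total mass
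\[
t^k(1-t)^{\ell-k}\,W(\mu,\nu)\,\frac{f^\nu/|\nu|!}{f^\mu/|\mu|!}.
\]
This proves the last assertion and the Markov property by induction. For $t=1$ the mass is one and $W$ is the product of the hook lengths in the new column, so we recover the hook-length formula. In the form $f^\mu/|\mu|!=\Delta(\mathbf y)/\prod_r y_r!$, where $y_r=\mu_r+\ell-r$, it turns the mass into \eqref{e:walk}.
\end{proof}

\section{Convergence and limit curves}\label{s:curves}

In this section we recall three known facts, construct the limit curves and state the main theorem.

We scale by $n^{-1/2}$, and write $v$ for the row coordinate and $u$ for the column coordinate. Let $\lambda^{(n)}$ be partitions of $n$ that \emph{converge uniformly} in the sense of \cite{SS}. That is, the scaled diagrams stay in a fixed box, and their boundaries converge to that of a region of area one,
\[
D=\{(v,u):0<u<m,\ 0<v<\ell(u)\}.
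\]
Here $\ell$ is positive, weakly decreasing and right-continuous on $[0,m)$. Put $a(u)=u-\ell(u)$. Let $D_u$ be the part of $D$ to the right of $u$, and let $|D_u|$ be its area.

\subsection*{Kerov's transform}
Consider a bounded diagram of area $A>0$ with North-West corner $(0,u)$. Extend its boundary along the two axes through that corner. Let $V(z)$ be the row coordinate of the boundary point of content $z$, and choose $b$ with $V(z)=u-z$ for $z\le b$. By Kerov \cite{Ker93,Ker00},
\begin{equation}\label{e:kerov}
F(\zeta):=(\zeta-b)\exp\int_b^\infty\frac{V'(z)\dd z}{\zeta-z}
=\zeta-u-A\int\frac{\dd\kappa(y)}{\zeta-y}
\end{equation}
for a probability measure $\kappa$ on the interval of contents, the \emph{cotransition measure}. For a scaled partition, $\kappa$ is the law of the scaled content of the largest entry of a uniform standard tableau. By \eqref{e:kerov} it depends continuously on the diagram. For $D_u$ we write $F_u$ and $\kappa_u$. Then $\kappa_u$ is supported in $[a(u),m]$, and
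\begin{equation}\label{e:Fu}
F_u(\zeta)=(\zeta-m)\exp\int_u^m\frac{\dd w}{\zeta-a(w)}.
\end{equation}

\subsection*{Level curves}
Let $0<t<1$ and $j/\sqrt n\to u\in[0,m)$. By Theorem~\ref{t:walks}, $T^j$ is uniform. Biane's theorem on restrictions \cite{Bia98} therefore shows that the scaled diagram of its small entries converges in probability to a deterministic diagram, whose $k$-th free cumulant is $t^{k-1}$ times that of $D_u$. Equivalently, the transform $F_{u,t}$ of the limit satisfies, for large $\zeta$,
\begin{equation}\label{e:biane}
F_{u,t}(\psi_{u,t}(\zeta))=tF_u(\zeta),\qquad\text{where}\quad
\psi_{u,t}(\zeta)=\zeta-(1-t)F_u(\zeta).
\end{equation}

\subsection*{Inverting $\psi_{u,t}$}
With $\sigma=(1-t)|D_u|/t$ we have
\[
\psi_{u,t}(\zeta)=(1-t)u+t\Big(\zeta+\sigma\int\frac{\dd\kappa_u(y)}{\zeta-y}\Big).
\]
By \cite{Bia97}, the function
\begin{equation}\label{e:eta}
\eta(y)=\inf\Big\{h\ge0:\int\frac{\dd\kappa_u(y')}{(y-y')^2+h^2}\le\frac1\sigma\Big\}\le\sqrt\sigma
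\end{equation}
is continuous, and $\psi_{u,t}$ maps $\{y+ih:h\ge\eta(y)\}$ homeomorphically onto the closed upper half-plane, conformally in the interior. We call the inverse $\omega=\omega_{u,t}$. It maps $\R$ from left to right onto the graph of $\eta$. By \eqref{e:biane},
\begin{equation}\label{e:Fut}
F_{u,t}(z)=\frac{t}{1-t}\,(\omega(z)-z).
\end{equation}

\subsection*{The curves}
For real $z$, and with arguments in $[0,\pi]$, define
\begin{align*}
V_{u,t}(z)&=\frac1\pi\int_z^\infty\arg(\omega(y)-y)\dd y,\\
Q_{u,t}(z)&=\frac1\pi\int_{-\infty}^z\Im\omega(y)\dd y,\\
R_{u,t}(z)&=\frac1\pi\int_{a(u)}^{\max\{z,a(u)\}}\arg(\omega(y)-a(u))\dd y.
\end{align*}
Stieltjes inversion in \eqref{e:kerov} and \eqref{e:Fut} identifies the first two functions. The point of content $z$ on the limiting level curve is
\[
\Gamma_{u,t}(z)=\big(V_{u,t}(z),\,z+V_{u,t}(z)\big),
\]
and $Q_{u,t}/((1-t)|D_u|)$ is the distribution function of its cotransition measure. Both $V$ and $Q$ are jointly continuous in $(u,t,z)$. Indeed, they are Lipschitz in $z$, locally uniformly in $(u,t)$, and their transforms depend continuously on $(u,t)$.

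The \emph{slide curve} of a point $(v,u)\in D$ is defined for $0<t<1$ by
\begin{equation}\label{e:slide}
\mathcal E_{v,u}(t)=\Gamma_{u,t}(z),\qquad\text{where}\quad R_{u,t}(z)=(1-t)(\ell(u)-v).
\end{equation}
Given also a value $x\in(0,1)$, let $z_0$ be the solution $z$ in \eqref{e:slide} for $t=x$, and put $q_0=Q_{u,x}(z_0)$. For $q\ge0$ set
\[
\Theta_{w,x}(q)=\sup\{R_{w,x}(z):Q_{w,x}(z)\le q\}.
\]
Let $q(\cdot)$ be the largest solution of
\begin{equation}\label{e:ode}
q(w)=q_0+\int_w^u\Theta_{w',x}(q(w'))\dd w',\qquad 0\le w\le u.
\end{equation}
Since $\Theta$ is bounded, weakly increasing and right-continuous in $q$, this solution is the decreasing limit of the Picard iterates started from a large constant. The \emph{drift curve} is defined for $0\le w<u$ by
\begin{equation}\label{e:drift}
\mathcal P_{v,u,x}(w)=\Gamma_{w,x}(z),\qquad\text{where}\quad Q_{w,x}(z)=q(w).
\end{equation}

\begin{thm}\label{t:main}
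Let $\lambda^{(n)}$ converge uniformly to $D$. Choose $(v,u,x)$ uniformly in $D\times(0,1)$. Put the value $x$ in the cell $c=(\lceil v\sqrt n\rceil,\lceil u\sqrt n\rceil)$, and fill the other cells of $\lambda^{(n)}$ at random.

Almost surely, the equations for $z$ in \eqref{e:slide} and \eqref{e:drift} have exactly one solution for all $t\in(0,1)$ and all $w\in[0,u)$, and both curves are continuous. For every $\varepsilon>0$, in probability as $n\to\infty$,
\begin{align}
\sup_{0<t\le x}\big|n^{-1/2}E_c(t)-\mathcal E_{v,u}(t)\big|&\to0,\label{e:main1}\\
\sup_{0\le w\le u-\varepsilon}\big|n^{-1/2}P_c(\lfloor w\sqrt n\rfloor)-\mathcal P_{v,u,x}(w)\big|&\to0.\label{e:main2}
\end{align}
\end{thm}

We add three remarks. First, $c$ lies in $\lambda^{(n)}$ for all large $n$ and is asymptotically a uniform cell. The theorem thus describes all but $o(n)$ of the entries in a typical run. The case $w=0$ predicts the place of an entry in the output from its value and its place in the input.

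Secondly, $\varepsilon$ appears because an entry that slides straight down may be lifted a macroscopic distance by the remaining slides of its own column.

Thirdly, $\omega$ is algebraic when $D$ is a finite union of rectangles. For a single rectangle of height $\ell$ and width $m$, its non-real boundary values are
\[
\omega=m-\ell+\sqrt\sigma\,e^{i\theta}\quad\text{at}\quad
z=t(m-\ell)+(1-t)u+2t\sqrt\sigma\cos\theta,\qquad 0<\theta<\pi .
\]

The proof takes up the next two sections. Throughout it we count the marked entry as large at every threshold $t\le x$, including $t=x$. For fixed $(v,u,x)$ the small entries are then distributed as in a random filling conditioned on $X(c)>t$. This event has probability $1-t$, so convergence in probability for a random filling carries over to the marked one.

\section{The slides}\label{s:slides}

We first show that $R_{u,t}$ describes the exit cells of a single column. We then study the intervals on which $Q$ or $R$ is constant, and deduce \eqref{e:main1}.

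\begin{prop}\label{p:R}
Let $0<t<1$, let $u\in(0,m)$ be a continuity point of $\ell$, and let $j/\sqrt n\to u$. For a random filling, let $\rho_n$ put mass $n^{-1/2}$ at the scaled content of each exit cell of column $j$. Then, in probability,
\[
\sup_z|\rho_n((-\infty,z])-R_{u,t}(z)|\to0.
\]
Moreover $R_{u,t}$ is $1$-Lipschitz, its total mass is $(1-t)\ell(u)$, and for $\Im z>0$,
\begin{equation}\label{e:Rtransform}
\exp\Big(-\int\frac{\dd R_{u,t}(y)}{z-y}\Big)=t\,\frac{\omega(z)-a(u)}{z-a(u)}.
\end{equation}
\end{prop}

The first identity in \eqref{e:loop} below is the simplest case of the dynamical loop equation of Gorin and Huang \cite{GH}.

\begin{proof}
Condition on $\mu=\mu^j(t)$ and write $\nu=\mu^{j-1}(t)$. By passing to subsequences we may assume that the scaled diagram of $\mu$ converges to its limit. For $r\le\ell_j$ put $y_r=j+\mu_r-r$ and $y_r'=j+\nu_r-r$, and set
\[
\phi(Z)=\prod_r(Z-y_r),\qquad \chi(Z)=\prod_r(Z-y_r').
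\]
By Lemma~\ref{l:rule}, the contents of the exit cells are the $y_r$ with $y'_r=y_r$.

Let $\delta f(Z)=f(Z+1)-f(Z)$ and $\mathcal A=1+t\delta$. Applying $\mathcal A$ in every variable fixes a Vandermonde polynomial, because the result is antisymmetric and has the same part of top degree. Apply this to $\Delta(Z,\mathbf y)$ and to $\Delta(Z,Z',\mathbf y)$. By \eqref{e:walk} we get
\begin{equation}\label{e:loop}
\mathcal A\,\E\chi=\phi,\qquad
\mathcal A_Z\mathcal A_{Z'}\big[(Z-Z')\,\E\chi(Z)\chi(Z')\big]=(Z-Z')\phi(Z)\phi(Z').
\end{equation}
The operator $\mathcal A$ is invertible on polynomials. Put $g=\mathcal A^{-1}\phi=\E\chi$ and $h(Z)=t\mathcal A^{-2}\phi(Z+1)$. From $\mathcal A(Zg)=Z\phi+tg(Z+1)$ we obtain $\mathcal A^{-1}(Z\phi)=Zg-h$. Hence
\begin{equation}\label{e:cov}
\E\chi(Z)\chi(Z')-g(Z)g(Z')=\frac{g(Z)h(Z')-h(Z)g(Z')}{Z-Z'}.
\end{equation}

Take $Z=z\sqrt n$, with $\Im z$ so large that $\beta=\ell_j/\Im Z\le1/4$ for all $n$. The roots of $\phi$ are real, so for $0\le\theta\le k$ we have
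\[
|\phi^{(k)}(Z+\theta)|\le\beta^k|\phi(Z+\theta)|\le(\beta e^\beta)^k|\phi(Z)|.
\]
It follows that $|\delta^k\phi(Z)|\le2^{-k}|\phi(Z)|$. The points $y_r/\sqrt n$, each with mass $n^{-1/2}$, converge to the measure $-V_{u,t}'(y)\dd y$ on $[a(u),\infty)$. By \eqref{e:kerov} with $b=a(u)$,
\[
\frac{\phi(Z+1)}{\phi(Z)}\to\Lambda:=\frac{z-a(u)}{F_{u,t}(z)}.
\]
The same holds after any fixed real shift of $Z$, so $\delta^k\phi(Z)/\phi(Z)\to(\Lambda-1)^k$. Expand $\mathcal A^{-1}$ and $\mathcal A^{-2}$ in powers of $\delta$. By dominated convergence $g(Z)/\phi(Z)\to(1-t+t\Lambda)^{-1}$, and $h(Z)/\phi(Z)$ stays bounded. Now \eqref{e:cov} with $Z'=\bar Z$ shows that $\chi(Z)/\phi(Z)$ has variance $O(n^{-1/2})$. Using this at $Z+1$ we find, in probability,
\[
\prod_{r\text{ resting}}\Big(1+\frac1{Z-y_r}\Big)^{-1}=\frac{\phi(Z)}{\chi(Z+1)}
\to t+\frac{1-t}{\Lambda}=t\,\frac{\omega(z)-a(u)}{z-a(u)},
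\]
where the last step is \eqref{e:Fut}.

The left side equals $\exp(-\int(z-y)^{-1}\dd\rho_n(y)+o(1))$. Every subsequential limit of $\rho_n$ has density at most one, compact support in $[a(u),\infty)$, and mass $(1-t)\ell(u)$. By analytic continuation it satisfies \eqref{e:Rtransform} in the whole upper half-plane. Stieltjes inversion shows that its distribution function is $R_{u,t}$.
\end{proof}

Call an open real interval on which $\omega_{u,t}$ is real a \emph{gap}. The gaps are the open intervals on which $Q_{u,t}$ is constant.

\begin{lem}\label{l:gap}
Let $0\le u<m$ and $0<t<1$.
\begin{enumerate}
\item[(a)] A real number $y$ equals $\omega(z)$ for some $z$ in a gap if and only if $y\notin\operatorname{supp}\kappa_u$ and $\psi_{u,t}'(y)>0$.
\item[(b)] If $z$ lies in a gap and $Q_{u,t}(z)>0$, then $\omega(z)>a(u)$. Consequently $\Theta_{u,t}$ is continuous, and $R_{u,t}=\Theta_{u,t}\circ Q_{u,t}$ wherever $Q_{u,t}>0$.
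\item[(c)] Let $z$ lie in a gap, with $y=\omega(z)>a(u)$. Take a positively oriented contour that crosses $\R$ only at $y$ and far to the left. Then
\[
Q_{u,t}(z)=-\frac{1-t}{2\pi i}\oint F_u(\zeta)\dd\zeta,\qquad
R_{u,t}(z)=-\frac{1-t}{2\pi i}\oint\frac{F_u(\zeta)}{\zeta-a(u)}\dd\zeta ,
\]
the second formula provided that $u>0$ is a continuity point of $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The image of a gap is an open interval on which $\eta=0$, that is, on which $\int(y-y')^{-2}\dd\kappa_u(y')\le1/\sigma$. There $\kappa_u([y-\varepsilon,y+\varepsilon])\le\varepsilon^2/\sigma$, so the interval carries no mass. The integral is strictly convex in $y$ on the interval, hence less than $1/\sigma$. This says that $\psi_{u,t}'(y)>0$. The converse follows from \eqref{e:eta}.

(b) The function $\eta$ is weakly increasing on $(-\infty,a(u)]$. So if $\omega(z)\le a(u)$, then $\omega$ is real on $(-\infty,z]$ and $Q_{u,t}(z)=0$. It follows that $R_{u,t}$ is constant on every interval on which $Q_{u,t}$ is constant and positive. Both functions are continuous and weakly increasing, which gives the remaining claims.

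(c) Continue $\omega$ across the gaps by reflection, and integrate over a contour that crosses $\R$ at $z$ and far to the left. Then $Q_{u,t}(z)=-\frac1{2\pi i}\oint\omega(z')\dd z'$. Integration by parts and the substitution $z'=\psi_{u,t}(\zeta)$ give $\frac1{2\pi i}\oint\psi_{u,t}(\zeta)\dd\zeta$, which is the first formula.

Write $a=a(u)$ and $B(z')=\int(z'-y')^{-1}\dd R_{u,t}(y')$. By \eqref{e:Rtransform} we have $\dd B=\dd z'/(z'-a)-\dd\omega/(\omega-a)$. Therefore
\[
R_{u,t}(z)=\frac1{2\pi i}\oint B\dd z'=-\frac1{2\pi i}\oint(z'-a)\dd B
=\frac1{2\pi i}\oint\frac{\psi_{u,t}(\zeta)-a}{\zeta-a}\dd\zeta,
\]
which is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, first part]
Almost surely $u$ is a continuity point of $\ell$. The equation in \eqref{e:slide} then has a solution by Proposition~\ref{p:R}. If it has two, the interval between them is a gap on which $\omega>a(u)$. By Lemma~\ref{l:gap}(c),
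\[
\ell(u)-v=-\frac1{2\pi i}\oint\frac{F_u(\zeta)}{\zeta-a(u)}\dd\zeta .
\]
The right side does not involve $t$. It depends only on $u$ and on a component of $(a(u),\infty)\setminus\operatorname{supp}\kappa_u$. Hence for all but countably many $v$ the solution is unique for every $t$. It is then continuous in $t$, because $R_{u,t}(z)$ is continuous in $(t,z)$ by \eqref{e:Rtransform}.

Fix such a point $(v,u)$, fix $x$, and let $t\le x$. The column of $c$ has $((1-t)(\ell(u)-v)+o(1))\sqrt n$ large entries weakly below $c$. By Lemma~\ref{l:rule}(a), this is also the number of its exit cells whose content is at most that of $E_c(t)$. By Proposition~\ref{p:R}, the scaled content of $E_c(t)$ converges in probability to the solution of \eqref{e:slide}. The cell $E_c(t)$ touches the boundary of the level shape, so $n^{-1/2}E_c(t)\to\mathcal E_{v,u}(t)$.

Let $c=(i,j)$ and $E_c(t)=(r,j+\mu_r)$. By Lemma~\ref{l:rule}(a), $r-i$ is at most the number of small entries in column $j$. Also $\mu_r\le|\mu|/i$. Hence $\mathcal E_{v,u}(t)\to(v,u)$ as $t\to0$. Both coordinates of $E_c(t)$ are monotone in $t$ and the limit is continuous on $[0,x]$, so the convergence is uniform. This is \eqref{e:main1}.
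\end{proof}

\section{The drift}\label{s:drift}

In this section we prove \eqref{e:main2}. At a fixed threshold $t$ we assign to every large entry the drift that it would have if it were the least large entry. These drifts cannot cross, so one of them can be located by counting the others.

Let a large entry start in the cell $c$ of column $j_c$. Let $r_c^{j_c}$ be the row of $E_c(t)$. For $j\le j_c$ define
\begin{equation}\label{e:forecast}
r_c^{j-1}=\tp_{\mu^{j-1}(t)}(r_c^j),\qquad
z_c^j=\frac{j+1+\mu^j_r(t)-r}{\sqrt n}\quad\text{with }r=r_c^j .
\end{equation}
These numbers are measurable with respect to the $\sigma$-field $\mathcal F$ generated by the values and starting cells of the small entries. Suppose that $j<j_c$ and that $X(c)$ is the least large entry in the columns $>j$. Then by Lemma~\ref{l:rule}(b), $r_c^j$ and $z_c^j$ are the row and the scaled content of $P_c(j)$.

\begin{prop}\label{p:Q}
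Let $0<t<1$ and $j/\sqrt n\to w\in[0,m)$. For a random filling, in probability,
\[
\sup_z\Big|\frac1n\#\{c:X(c)>t,\ j_c>j,\ z_c^j\le z\}-Q_{w,t}(z)\Big|\to0 .
\]
\end{prop}

The mean of this count is easy to find. Concentration will come from the case of equality in Landau's bound on the scores in a tournament.

\begin{proof}
We consider only the columns $>j$. They contain $M$ large entries, where $M/n\to(1-t)|D_w|>0$ in probability. Let $c_1$ and $c_2$ be the starting cells of the least and the second least of them. Given $\mathcal F$, they form a uniform pair of distinct cells with large entries. Let $Y_1=z_{c_1}^j$ and $Y_2$ be the scaled contents of these two entries in $T^j$.

The standardisation of $T^j$ is uniform and independent of the number $k$ of small entries. Given the shape of its $k+2$ least entries, $Y_2$ follows the cotransition measure of that shape. Given $Y_2$ as well, $Y_1$ follows the cotransition measure of the shape of the $k+1$ least entries. Both shapes converge to the same limit. Hence $(Y_1,Y_2)$ converges in law to two independent variables with the continuous distribution function $\Phi=Q_{w,t}/((1-t)|D_w|)$.

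Write $c'\prec c$ if the choice $(c_1,c_2)=(c,c')$ leads to $Y_2<Y_1$. Equivalently, the second entry ends in a strictly lower row than the first. This relation is $\mathcal F$-measurable. We claim that only $O(n^{3/2})$ pairs satisfy both $c'\prec c$ and $c\prec c'$.

Let $c$ be processed before $c'$. Compare the run with $(c_1,c_2)=(c,c')$ to the run in which these two values are interchanged. Apart from the interchange, the runs agree until the entry from $c'$ reaches its exit cell. Suppose that the other entry is then its right or lower neighbour. In that case the slide from $c'$ moves the least large entry whenever $c_1=c$. An entry makes $O(\sqrt n)$ moves, so for each $c$ this occurs for $O(\sqrt n)$ cells $c'$.

For every other $c'$, the slide stops at its exit cell in both runs. Both fillings of the processed cells are increasing, so the two entries lie in different rows. In exactly one run the larger is in the lower row. Later slides either leave both entries fixed or act on them as jeu de taquin slides. These preserve the descents of a tableau, because they preserve the Knuth class of its reading word \cite[Chapter~3]{Sag}. The claim follows.

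Let
\[
\xi=\PP(Y_2<Y_1\mid\mathcal F,c_1)=\frac{\#\{c':c'\prec c_1\}}{M-1}.
\]
By the claim, for any set of $\alpha M$ cells $c$, the number of pairs $c'\prec c$ is at most $(\alpha-\alpha^2/2)M^2+O(n^{3/2})$. So for $0\le b\le1$, outside an event of vanishing probability,
\begin{equation}\label{e:score}
\E[(\xi-b)_+\mid\mathcal F]\le\max_\alpha\Big(\alpha-\frac{\alpha^2}2-b\alpha\Big)+O(n^{-1/2})
=\frac{(1-b)^2}2+O(n^{-1/2}).
\end{equation}
Integrating over $b$ gives $\E\xi^2\le1/3+o(1)$. On the other hand,
\[
\E[\xi\,\Phi(Y_1)]=\E[\mathbf 1_{Y_2<Y_1}\Phi(Y_1)]\to\tfrac13,\qquad \E\,\Phi(Y_1)^2\to\tfrac13 .
\]
Hence $\E(\xi-\Phi(Y_1))^2\to0$.

In particular $\xi$ is asymptotically uniform on $[0,1]$, so the left side of \eqref{e:score} has mean tending to $(1-b)^2/2$. In view of the upper bound, it converges to this value in probability, for each $b$. These quantities determine a law on $[0,1]$. Thus the conditional law of $\xi$ given $\mathcal F$ converges in probability to the uniform law, and so does that of $\Phi(Y_1)$. The conditional law of $Y_1$ is the empirical law of the $z_c^j$, and the proposition follows.
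\end{proof}

Call a solution of \eqref{e:ode} \emph{positive} if $q(w)>0$ for all $w<u$.

\begin{lem}\label{l:unique}
Fix $x\in(0,1)$. Two absolutely continuous solutions of $q'(w)=-\Theta_{w,x}(q(w))$ that agree at some $w$ agree at all larger $w$ in their common interval of definition. For almost every $(v,u)\in D$, equation \eqref{e:ode} has at most one positive solution.
\end{lem}

\begin{proof}
Since $\Theta_{w,x}$ is weakly increasing, a positive difference between two solutions cannot shrink as $w$ decreases. This gives the first statement.

Call an initial condition $(u,q_0)$ bad if it admits two positive solutions. Their values at $w=0$ then bound a non-empty open interval. For fixed $u$, the intervals belonging to different $q_0$ are disjoint, so only countably many $q_0$ are bad. A value $q_0>0$ arises from at most one $v$, because $(1-x)(\ell(u)-v)=\Theta_{u,x}(q_0)$ by Lemma~\ref{l:gap}(b).

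It remains to consider $q_0=0$. If $u<u'$, a positive solution started from $(u',0)$ is positive at $u$. It therefore stays strictly above every solution started from $(u,0)$. The corresponding intervals are again disjoint, so $(u,0)$ is bad for only countably many $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, second part]
First fix $(v,u,x)$ such that the first part of the proof applies, and take $t=x$. For the marked cell $c$, the numbers \eqref{e:forecast} describe the actual drift. Put $z_n(w)=z_c^{\lfloor w\sqrt n\rfloor}$ for $w<u$.

For $j\le j_c$ let $N_j^-$ count the cells $c'$ with large entries in the columns $>j$ for which $r_{c'}^j>r_c^j$. Let $B_j^-$ count such cells in column $j$ itself. Define $N_j^+$ and $B_j^+$ in the same way with $r_{c'}^j\ge r_c^j$. Because $\tp_\nu$ is weakly increasing,
\begin{equation}\label{e:sandwich}
N_{j-1}^-\le N_j^-+B_j^-,\qquad N_{j-1}^+\ge N_j^++B_j^+ .
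\end{equation}
A lower row corresponds to a smaller content. So if $j/\sqrt n\to w$, Proposition~\ref{p:Q} gives $N_j^\pm/n=Q_{w,x}(z_c^j)+o(1)$ in probability. In particular $N_{j_c}^\pm/n\to q_0$, by \eqref{e:main1}. For almost every $w$, Proposition~\ref{p:R} gives $B_j^\pm/\sqrt n=R_{w,x}(z_c^j)+o(1)$ in probability, and this error is bounded. Summing \eqref{e:sandwich} we obtain, for each $w<u$,
\begin{equation}\label{e:approx}
Q_{w,x}(z_n(w))-q_n(w)\to0\ \text{ in probability,}\quad\text{where }
q_n(w)=q_0+\int_w^uR_{w',x}(z_n(w'))\dd w'.
\end{equation}

Now let $(v,u,x)$ be random, and fix $w\in[0,m)$. Condition on $x$ and on $u>w$. Up to a vanishing error in total variation, $c$ is a uniform choice among the cells with large entries to the right of column $\lfloor w\sqrt n\rfloor$ in a random filling. Indeed, the bias caused by marking is the number of such cells divided by its mean, and this ratio tends to one in $L^1$. By Proposition~\ref{p:Q}, under this conditioning,
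\begin{equation}\label{e:uniform}
Q_{w,x}(z_n(w))\ \text{ converges in law to the uniform law on }[0,(1-x)|D_w|].
\end{equation}
So it is positive with probability tending to one. By Lemma~\ref{l:gap}(b) and \eqref{e:approx}, the difference $R_{w,x}(z_n(w))-\Theta_{w,x}(q_n(w))$ tends to zero in probability on $\{u>w\}$. By bounded convergence, $q_n$ satisfies \eqref{e:ode} up to an error that tends to zero uniformly, in probability.

Extend $q_n$ to $[0,m]$ by the constant $q_0$. These functions are uniformly bounded and uniformly Lipschitz, so the sequence $(v,u,x,q_n)$ is tight. Let $(v,u,x,q^*)$ be a subsequential limit in law. The law of $(v,u,x)$ does not depend on $n$. The convergence therefore extends to bounded test functions that are measurable in $(v,u,x)$ and continuous in the last coordinate \cite{JM}. Hence $q^*$ solves \eqref{e:ode} almost surely.

By \eqref{e:uniform}, almost surely and for all rational $w\in[0,u)$, the value $q^*(w)$ avoids the countably many values that $Q_{w,x}$ takes on gaps. These include $0$. Since $q^*$ is monotone, it is a positive solution. The largest solution $q$ is then positive too, and $q^*=q$ by Lemma~\ref{l:unique}. The test function $\min\{1,\|q_n-q\|_\infty\}$ now shows that $q_n\to q$ uniformly, in probability.

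Next we exclude gap values at every $w\in[0,u)$. Suppose that $q(w)=Q_{w,x}(z)$ with $z$ in a gap, and put $y=\omega_{w,x}(z)$. Then $y>a(w)$ by Lemma~\ref{l:gap}(b). Let $w'\ge w$ be close to $w$. By \eqref{e:Fu} and the right-continuity of $a$, we have $y>a(w')$, the function $F_{w'}$ is analytic near $y$, and $\psi_{w',x}'(y)>0$. By Lemma~\ref{l:gap}(a) and (c),
\[
\hat q(w')=-\frac{1-x}{2\pi i}\oint F_{w'}(\zeta)\dd\zeta
\]
is a value of $Q_{w',x}$ on a gap, and it is positive by continuity. By \eqref{e:Fu} we have $\partial_{w'}F_{w'}(\zeta)=-F_{w'}(\zeta)/(\zeta-a(w'))$ almost everywhere. Lemma~\ref{l:gap}(b) and (c) then give $\hat q'(w')=-\Theta_{w',x}(\hat q(w'))$. By Lemma~\ref{l:unique}, $q=\hat q$ on an interval to the right of $w$. That interval contains a rational point, which is a contradiction.

Thus \eqref{e:drift} has a unique solution $z(w)$ for every $w\in[0,u)$. It is continuous in $w$, because $Q$ is jointly continuous. By \eqref{e:approx}, $z_n(w)\to z(w)$ in probability. The marked entry touches the boundary of the level shape, so
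\[
n^{-1/2}P_c(\lfloor w\sqrt n\rfloor)\to\Gamma_{w,x}(z(w)).
\]
Both coordinates of $P_c(j)$ are monotone in $j$ and the limit is continuous. This gives \eqref{e:main2}.
\end{proof}

\section{The number of exchanges}\label{s:cost}

In this section we study the number $N$ of exchanges for a random filling of $\lambda$. Its mean is $C(\lambda)$. Let $h(c)$ denote the hook length of the cell $c$.

\begin{thm}\label{t:cost}
Let $\lambda$ be a partition of $n$.
\begin{enumerate}
\item[(a)] For all $y>0$,
\[
\PP\big(|N-C(\lambda)|\ge y(\lambda_1+\lambda_1')\sqrt n\big)\le2e^{-y^2/9}.
\]
\item[(b)] For every $K$ there is a $c_K>0$ such that, if $\lambda_1,\lambda_1'\le K\sqrt n$ and $n$ is large enough, then
\[
c_Kn^2\le\Var N\le72K^2n^2 .
\]
\item[(c)] Let $\tau^2=\frac1{12}\sum_{c\in\lambda}(h(c)^2-1)$. Along any sequence of partitions with $\min\{\lambda_1,\lambda_1'\}=o(\sqrt n)$, the variable $(N-C(\lambda))/\tau$ converges in law to a standard normal variable.
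\end{enumerate}
\end{thm}

Part (c) covers all the imbalanced scalings of \cite{SS}. In the setting of Theorem~\ref{t:main}, part (a) and \eqref{e:main1} show that $n^{-3/2}N$ converges in probability to the mean $\ell^1$-length of the slide curves,
\[
\int_0^1\!\iint_D\|\mathcal E_{v,u}(x)-(v,u)\|_1\dd v\dd u\dd x .
\]
The first step of the proof refines the identities for the end points of slides in \cite{NS,Sul}.

\begin{proof}
(a) We prove more generally that for any $g\colon\lambda\to[0,L]$, the sum $G=\sum_cg(e_c)$ satisfies
\begin{equation}\label{e:G}
\PP(|G-\E G|\ge yL\sqrt n)\le2e^{-y^2/9}.
\end{equation}
For $g(i,j)=i+j$, the sum $G$ differs from $N$ by a constant.

Fix a threshold and a row $r$. As $j$ decreases from $\lambda_r$ to $0$, the number $j+\mu_r^j(t)$ falls from $\lambda_r$ to $\mu^0_r(t)$. It drops by one exactly when row $r$ rests. By Lemma~\ref{l:rule}(a), the exit cells of all large entries therefore cover $\lambda/\mu^0(t)$ exactly once.

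Let the $k$-th smallest entry start in $c_k$, and let $d_k$ be its cell in $T^0$. Given $c_1,\dots,c_{k-1}$, the set $\{d_k,\dots,d_n\}$ is known, and we have just seen that $e_{c_k}$ is uniform on it. Let $\bar g_k$ be the mean of $g$ on this set. Then $G=G_1+G_2$, where
\[
G_1=\sum_k\big(g(e_{c_k})-\bar g_k\big),\qquad
G_2=\sum_k\bar g_k=\sum_kg(d_k)\Big(\frac1n+\dots+\frac1{n-k+1}\Big).
\]
The sum $G_1$ is a martingale, so $\E e^{\theta G_1}\le e^{\theta^2L^2n/8}$ by Hoeffding's lemma.

The last bracket is the mean of the $k$-th smallest of $n$ standard exponential variables. Hence $G_2$ is the conditional expectation, given the relative order of the entries, of
\[
U=\sum_{d\in\lambda}g(d)\log\frac1{1-T^0(d)}.
\]
Define $U'$ in the same way with $L-g$ in place of $g$. Then $(U+U')/L$ is a sum of $n$ independent standard exponential variables. By Theorem~\ref{t:walks}, $T^0$ is uniform on a sublattice of the cube, and $U$ and $U'$ are increasing functions of $T^0$. The FKG inequality for densities \cite{KR} shows that $e^{\theta U}$ and $e^{\theta U'}$ are positively correlated. Together with Jensen's inequality this gives, for $|\theta L|\le1/2$,
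\[
\E e^{\theta(G_2-\E G_2)}\le\E e^{\theta(U-\E U)}\le\E e^{\theta(U+U'-Ln)}
=\Big(\frac{e^{-\theta L}}{1-\theta L}\Big)^n\le e^{\theta^2L^2n}.
\]
By Cauchy--Schwarz, $\E e^{\theta(G-\E G)}\le e^{9\theta^2L^2n/4}$ for $|\theta L|\le1/4$. For $y\le\sqrt n$ the choice $\theta=\pm2y/(9L\sqrt n)$ yields \eqref{e:G}. For larger $y$ the event is empty.

(b) The upper bound follows by integrating (a). For the lower bound, let $\mathcal G$ be the $\sigma$-field generated by all the tableaux $T^j$. It determines the starting column of every value, and all level shapes.

Rebuild the input by placing the values in increasing order. By Lemma~\ref{l:rule}(a), choosing a free cell for a value in column $j$ amounts to choosing the resting row $r$ in which its slide ends. By Lemma~\ref{l:rule}(b), this choice affects the tableaux only through $s=\tp_\nu(r)$, where $\nu$ is the current level shape of $T^{j-1}$. So, given $\mathcal G$, the rows in which the slides end are independent. Each is uniform on the resting rows $r$ with the prescribed value of $\tp_\nu(r)$. The columns $j+\nu_s$ in which the slides end are determined. If $\nu_s=0$, all the rows $s,\dots,\ell_j$ are admissible. We show that for many entries this set is large.

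Put $L=\lfloor K\sqrt n\rfloor$ and $p=\lfloor\sqrt n/(4K)\rfloor$. Suppose that some $\mu^j(t)$ has at least $p$ rows. Then there are entries $x_1<\dots<x_p\le t$ with starting columns $j_1\ge\dots\ge j_p>j$. To see this, take a small entry $x_p$ in row $p$ of $T^j$. Since drift never moves an entry down, $x_p$ lies in a row $\ge p$ of $T^{j_p-1}$. So row $p-1$ of that tableau contains a smaller entry, and we continue by induction. The expected number of such sequences is at most
\[
\binom{L+p}{p}L^p\,\frac{t^p}{p!}\le4^L\Big(\frac{eLt}p\Big)^p .
\]
This tends to zero if $t=t(K)>0$ is small enough.

At least $n/2$ cells lie below row $2p$. So with probability tending to one, all $\mu^j(t)$ have fewer than $p$ rows, and at least $tn/4$ small entries start below row $2p$. Each of these has $\nu_s=0$ and $s<p$, and hence more than $p$ admissible rows. On this event $\Var(N\mid\mathcal G)\ge tnp^2/48$. The bound follows from $\Var N\ge\E\Var(N\mid\mathcal G)$.

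(c) Write $N=N_\rightarrow+N_\downarrow$, separating horizontal and vertical exchanges. We use the hook tableau $H$ of the NPS bijection \cite{NPS}, as described in \cite[Section~1]{SS}. A slide from $(i,j)$ to $(i',j')$ changes the sum of its entries by $(j'-j)-(i'-i)$. Thus
\[
N_\rightarrow-N_\downarrow=\sum_cH(c).
\]
By bijectivity the $H(c)$ are independent, and $H(c)$ is uniform on $h(c)$ consecutive integers. Their sum has variance $\tau^2$. The first row or the first column contains at least $h(1,1)/2$ distinct hook lengths, so $\max_ch(c)=o(\tau)$. Lindeberg's theorem shows that the sum is asymptotically normal.

Now $N=\sum_cH(c)+2N_\downarrow=-\sum_cH(c)+2N_\rightarrow$. Let $L=\min\{\lambda_1,\lambda_1'\}$. Apply \eqref{e:G} with $g(i,j)=i$ or $g(i,j)=j$. It shows that one of $N_\downarrow$ and $N_\rightarrow$ has variance at most $18L^2n$. Summing along the $L$ rows or the $L$ columns gives $\sum_ch(c)^2\ge n^3/(3L^2)$. Since $L=o(\sqrt n)$, that variance is $o(\tau^2)$, and (c) follows.
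\end{proof}

\end{document}
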